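# Listing acyclic orientations with constant delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We list the acyclic orientations of an arbitrary graph with $O(1)$ worst-case delay after $O(n+m)$ preprocessing. Consecutive orientations differ in at most two edges, which is best possible. The best previous bound was $O(n)$ amortized time per orientation (Squire, 1998). As a tool, we list the ideals of any poset with constant delay and at most two changes per step, and we do the same for antichains. The previous constant-time algorithm for these objects makes up to three changes. The method adapts the idea behind the optimal enumeration of Eulerian trails by Bals, Pissis and Tinca.

## 1. Introduction

A listing algorithm writes its first object into an array and then modifies the array to obtain each further object. Its *delay* is the maximum time between consecutive objects, or between the last object and termination. The listing is a *$k$-Gray code* if consecutive objects differ in at most $k$ entries. It is *cyclic* if this also holds for the last and first objects.

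### Previous results

**Acyclic orientations.** Let $G$ be a simple graph with $n$ vertices and $m$ edges. Its acyclic orientations correspond to the regions of its graphic arrangement and to the vertices of its graphical zonotope. The known listing bounds are as follows.

| Graphs | Time per orientation | Reference |
|---|---|---|
| all | $O(n)$ amortized | Squire [12] |
| all | $O(n+m)$ amortized | Barbosa and Szwarcfiter [2] |
| all | $O(m)$ delay | Conte, Grossi, Marino and Rizzi [6] |
| chordal, clique number $\omega$ | $O(\log\omega)$ amortized | Cardinal, Hoang, Merino, Mička and Mütze [5] |
| **all** | **$O(1)$ delay** | **this paper** |

The algorithm of [5] generates the 1-Gray code of Savage, Squire and West [11]. Squire, and in a stronger form Pruesse and Ruskey [9], proved that a cyclic 2-Gray code exists for every graph. To my knowledge, it has remained open whether acyclic orientations can be listed in constant amortized time, in any order.

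**Ideals and antichains.** Pruesse and Ruskey [8] gave a 2-Gray code for the ideals of a $q$-element poset, with $O(q)$ time per ideal. Constant-delay 2-Gray codes were known for special classes, such as interval orders [7]. In 2026, Brenner and Fink [3] achieved constant amortized time for the ideals and antichains of every poset, in 3-Gray code order. See [4, §1.3] for these results and their history.

### New results

All algorithms are deterministic. They run on a word RAM with logarithmic word size and bitwise operations.

**Theorem 1.** The acyclic orientations of any simple graph can be listed as a cyclic 2-Gray code with $O(n+m)$ preprocessing, $O(1)$ delay and $O(n^4)$ space. For chordal graphs the listing is a 1-Gray code.

In particular, the first $z$ orientations take the optimal time $O(n+m+z)$.

Call a poset $(P,\prec)$ *presented* if its elements are $1,\dots,q$, the relation $x\prec y$ implies $x<y$, and $x\prec y$ can be tested in constant time. A poset given by its relation matrix can be put in this form in $O(q^2)$ time.

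**Theorem 2.** For a presented poset $P$, the following can be listed with $O(1)$ delay and $O(q^3)$ space:

1. the ideals, as a 2-Gray code from $P$ to $\varnothing$, after $O(q)$ preprocessing;
2. the antichains, as a cyclic 2-Gray code, after $O(q^2)$ preprocessing.

Two changes per step are necessary in all three cases. In a 1-Gray code the two parity classes differ in size by at most one. The class sizes are:

- $8$ and $6$ for the acyclic orientations of a 4-cycle;
- $4$ and $2$ for the ideals of the four-element diamond;
- $3$ and $1$ for the antichains of a three-element chain.

I have not optimized the space bounds.

### The idea

Bals, Pissis and Tinca [1] remove forced choices from the remaining instance and then compute one complete solution, a *witness*. The witness passes through so many branching states that it pays for its own computation. They also avoid a general dynamic connectivity structure by maintaining only the information that the enumeration needs.

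Here the witness is a linear extension of the poset of undecided elements. On $r$ elements it splits the solutions into $r+1$ nonempty blocks. We compute it, together with all the subproblems, in time linear in their total size. A careful choice of witness lets us join the blocks with at most two changes.

The resulting algorithm produces its first $z$ ideals in $O(z)$ time using only comparison queries. We can therefore restart it on a new, implicitly given poset for every partial orientation, at constant cost per ideal.

Two further ingredients are classical: building orientations one vertex at a time in zigzag order [9, 11, 12], and smoothing the delay with an output queue [13].

## 2. From amortized time to delay

Our algorithms emit *toggles*, where a toggle is the set of entries to change next. Termination counts as one more emitted record.

**Lemma 3.** Suppose an algorithm emits its $j$th constant-size record at time $t_j$. Suppose that, for known integers $c\ge1$ and $A,B\ge0$,
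$$t_j\le A+cj,\qquad t_l-t_j\le c(l-j)+B\quad(j<l).$$
Then the records can be delivered with $O(A+1)$ preprocessing, $O(c)$ delay and $O(B+1)$ extra space.

*Proof.* Send the records to a queue of capacity $B+1$, and pause the algorithm whenever the queue is full. In round $0$, run it for up to $A$ steps. In each round $l\ge1$, run it for up to $c$ steps and then deliver one record. We show that record $l$ has been emitted by then.

If there has been no pause, the algorithm has had $A+cl\ge t_l$ steps. Otherwise, let the last pause be in round $h\le l$. At that moment at least $h-1$ records had been delivered, so $j\ge h+B$ had been emitted. If $j\ge l$, we are done. If not, the algorithm has since had
$$c(l-h)\ge c(l-j)+B\ge t_l-t_j$$
further steps. ∎

The delivered toggles are applied to a separate, visible copy of the current object.

## 3. Listing incomparable pairs

Subposets of a presented poset are stored as sorted lists. The symbols $<$, $\min$ and $\max$ always refer to numerical order.

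Write $x\parallel y$ if $x$ and $y$ are incomparable, and $\operatorname{inc}(Q)$ for the number of incomparable pairs in $Q$. An *ideal* is a downward closed set. Let $N(Q)$ be the number of ideals of $Q$. This is also the number of antichains, so
$$N(Q)\ge1+|Q|+\operatorname{inc}(Q).\tag{1}$$

**Lemma 4.** Let the elements of $Q$ arrive in decreasing order, and put $R(x)=\{y\in Q:y>x,\ y\parallel x\}$.

1. We can report $R(x)$ when $x$ arrives. The total time is $O(|S|+\operatorname{inc}(S))$, where $S$ is the set of elements that have arrived so far.
2. The reported list can be sorted in additional time $O(1+|R(x)|+\operatorname{inc}(R(x)))$.

The space used is $O(|Q|^2)$.

*Proof.* Maintain a first-fit partition of $S$ into chains $C_1,C_2,\dots$, with an auxiliary list $A_h$ for each chain $C_h$. All lists are sorted. The *head* of a chain is its smallest element.

When $x$ arrives, every element already present is above $x$ or incomparable with it. Let $k$ be the first index such that the head of $C_k$ is above $x$. If there is none, let $C_k$ be a new empty chain, with $A_k$ empty. Then do the following.

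- For each $h<k$, the elements of $C_h$ incomparable with $x$ form a nonempty prefix. Copy this prefix to a list $S_h$, and prepend $x$ to $A_h$.
- Delete from $A_k$ all elements above $x$, and copy the remainder to a list $S_k$.
- Prepend $x$ to $C_k$.

We claim that $R(x)$ is the disjoint union of $S_1,\dots,S_k$. This is clear for the elements of $C_1,\dots,C_k$. An element $y$ of a later chain entered $A_k$ when it arrived. It is deleted only if it lies above a member of $C_k$, in which case it lies above $x$. Hence $y\in S_k$ exactly when $y\parallel x$.

Since $k-1\le|R(x)|$, the step costs $O(1+|R(x)|)$ apart from deletions. We charge deletions to insertions. As $\sum_{x\in S}|R(x)|=\operatorname{inc}(S)$, part 1 follows.

For part 2, start with the linked list $M=S_k$. For $h=k-1,\dots,1$, merge $S_h$ into $M$ from the front, stopping as soon as $S_h$ is exhausted. This costs $O(|S_h|)$, plus $O(1)$ for each $y$ previously in $M$ with $y<\max S_h$.

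Such a $y$ belongs to a chain after $C_h$. It is therefore incomparable with the head $c$ that $C_h$ had when $y$ arrived. This $c$ is the smallest element of $C_h$ larger than $y$. Thus $c\le\max S_h$, and so $c\in S_h$. Charge the cost to the incomparable pair $\{y,c\}\subseteq R(x)$. The pair determines both $y$ and $h$, so it is charged at most once. ∎

## 4. Ideals and antichains

### 4.1 The witness

For a linear extension $x_1,\dots,x_r$ of $Q$, define
$$B_i=\{x_1,\dots,x_{i-1}\},\qquad Q_i=\{x_j:j>i,\ x_j\parallel x_i\},$$
with $B_{r+1}=Q$ and $Q_{r+1}=\varnothing$. Then $Q_r=\varnothing$ and
$$\sum_i|Q_i|=\operatorname{inc}(Q).\tag{2}$$

**Lemma 5.** The ideals of $Q$ are partitioned into the blocks
$$\{B_i\cup J: J\text{ an ideal of }Q_i\},\qquad 1\le i\le r+1.$$
The nonempty antichains of $Q$ are partitioned into the blocks
$$\{\{x_i\}\cup J: J\text{ an antichain of }Q_i\},\qquad 1\le i\le r.$$

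*Proof.* Classify an ideal $I\ne Q$ by the first $x_i$ that it omits. It contains nothing above $x_i$, so $I\setminus B_i$ is an ideal of $Q_i$.

Conversely, let $J$ be an ideal of $Q_i$, and suppose $y\prec z\in J$ with $y\notin B_i$. We cannot have $y\prec x_i$, because $y\notin B_i$. We cannot have $x_i\preceq y$, because $z\parallel x_i$. Thus $y\in Q_i$, and hence $y\in J$. Since $B_i$ is an ideal, so is $B_i\cup J$.

For the second statement, classify an antichain by the first $x_i$ that it contains. ∎

**Lemma 6.** For nonempty $Q$, in time $O(|Q|+\operatorname{inc}(Q))$ we can compute a linear extension, and all its sorted lists $Q_i$, such that
$$x_1=\min Q,\qquad x_{i+1}=\min Q_i\quad\text{whenever }Q_i\ne\varnothing.\tag{3}$$

*Proof.* Start with $x_1=\min Q$. After choosing $x_i$, let $Q_i$ consist of the unchosen elements incomparable with it. Choose $x_{i+1}=\min Q_i$ if $Q_i$ is nonempty, and the smallest unchosen element otherwise.

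We show by induction that each chosen element is $\prec$-minimal among those remaining. Only the case $x_{i+1}=\min Q_i$ needs an argument. A remaining $y\prec x_{i+1}$ would satisfy $y<\min Q_i$, and so would be comparable with $x_i$. Minimality of $x_i$ would give $x_i\prec y\prec x_{i+1}$, a contradiction.

To implement the rule, index the elements by their positions in $Q$. Build the incomparability graph using Lemma 4(1). Sort all its adjacency lists in linear time by taking the elements $y$ in increasing order and appending $y$ to a new list for each neighbour. Each $Q_i$ is then obtained by scanning the list of $x_i$. Keep the unchosen elements in a doubly linked list. ∎

### 4.2 Tours

An *ideal tour* of a nonempty $Q$ is a 2-Gray code of its ideals that starts at $\varnothing$ and ends at $\{\min Q\}$. Define an *antichain tour* in the same way. The empty poset has the one-term tour $\varnothing$, which requires no recursive call.

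**Lemma 7.** The toggles of either kind of tour can be generated, forwards or backwards, in time $O(N(Q))$ and space $O(|Q|^3)$. Any interval of the computation in which $z$ toggles are emitted has length $O(z+|Q|^3)$.

*Proof.* Compute the witness of Lemma 6, with $r=|Q|$. List each block of Lemma 5 by a recursive tour of $Q_i$. For $i<r$, put
$$\tau_i=\begin{cases}\{x_i\}&\text{if }Q_i\ne\varnothing,\\ \{x_i,x_{i+1}\}&\text{if }Q_i=\varnothing.\end{cases}$$

*Ideals.* Traversed forwards, block $i$ starts at $B_i$. By (3), it ends at $B_i\cup\{x_{i+1}\}$ if $Q_i\ne\varnothing$, and at $B_i$ otherwise. For $i<r$, its last ideal therefore differs from $B_{i+2}$ by exactly $\tau_i$.

List the odd blocks in increasing order, each forwards. Then list the even blocks in decreasing order, each backwards. Blocks $i$ and $i+2$ are joined by $\tau_i$. The switch from odd to even takes place between blocks $r$ and $r+1$. These consist of the single ideals $B_r$ and $B_{r+1}$, and are joined by $\{x_r\}$. The listing starts at $B_1=\varnothing$ and ends at $B_2=\{\min Q\}$.

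*Antichains.* Start at $\varnothing$ and toggle $\{x_r\}$. List blocks $r,r-1,\dots,1$, each backwards. Block $i+1$ then ends at $\{x_{i+1}\}$. By (3), block $i$ starts at $\{x_i,x_{i+1}\}$ if $Q_i\ne\varnothing$, and at $\{x_i\}$ otherwise. The joining toggle is again $\tau_i$. The listing ends at $\{x_1\}=\{\min Q\}$.

To generate a tour backwards, reverse the order of its toggles and recursive calls, and reverse the direction of each call.

*Time.* In both constructions, a call on a subposet $Q'$ emits exactly $|Q'|$ toggles of its own. Summing over all calls gives
$$\sum|Q'|=N(Q)-1.$$
By (2), $\operatorname{inc}(Q')$ is the total size of the children of that call. Hence also $\sum\operatorname{inc}(Q')\le N(Q)-1$. By Lemma 6, the total time is $O(N(Q))$.

*Space and intervals.* The recursion has depth at most $|Q|$, and each call uses $O(|Q|^2)$ time and space of its own. This gives the space bound. Within an interval, the maximal calls that are executed completely cost $O(z)$ in total, by the time bound just proved. Every other call that meets the interval and is not nested in one of these is active at an endpoint. There are at most $2|Q|$ such calls. ∎

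### 4.3 Sweeps

For orientations we need a listing that joins the two extreme ideals and has no start-up cost.

**Lemma 8.** A presented poset $P$ has a 2-Gray code of its ideals from $P$ to $\varnothing$, called a *sweep*, with these properties:

1. the first $z$ toggles take time $O(z+1)$, and the whole sweep takes time $O(N(P))$;
2. any interval in which $z$ toggles are emitted has length $O(z+q^3)$;
3. the space used is $O(q^3)$.

There is also such a sweep from $\varnothing$ to $P$.

*Proof.* Apply Lemma 5 to the linear extension $1,\dots,q$, whose subposets are the sets $R(x)$. Start at $P$. For $x=q,q-1,\dots,1$, do the following.

- Compute and sort $R(x)$ by Lemma 4.
- If $R(x)$ is empty, emit $\{x\}$.
- Otherwise, emit $\{x,\min R(x)\}$ and run the ideal tour of $R(x)$ backwards.

Iteration $x$ starts from $\{1,\dots,x\}$, lists exactly block $x$, and ends at $\{1,\dots,x-1\}$. This proves correctness.

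Let $Z_x=N(\{x,\dots,q\})$, with $Z_{q+1}=1$. After iteration $x$, exactly $Z_x$ ideals have been listed. By (1) and Lemmas 4 and 7, the time spent up to then is $O(Z_x)$.

Adding $x$ maps block $x$ injectively into the ideals listed before it. Thus $Z_x\le2Z_{x+1}$. If toggle number $z$ is emitted in iteration $x$, then $z\ge Z_{x+1}$, so the time spent so far is $O(z)$. This proves property 1.

All work outside the tours totals $O(q^3)$, so properties 2 and 3 follow from Lemma 7.

For the opposite direction, sweep the dual poset with the labels reversed. Its ideals are the complements of the ideals of $P$. ∎

**Proof of Theorem 2.** Part 1 follows from Lemmas 8 and 3. The $O(q)$ preprocessing writes down the first ideal.

For part 2, use the forward antichain tour of $P$, which is cyclic. Its top-level witness costs $O(q^2)$. When block $i$ begins, all antichains of $\{x_{i+1},\dots,x_q\}$ have been listed, and there are at least $N(Q_i)$ of them. Block $i$ costs $O(N(Q_i))$. Hence the first $z$ toggles take time $O(q^2+z)$. Now apply Lemma 3 with the interval bound of Lemma 7. ∎

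## 5. Acyclic orientations

### 5.1 Numbering the vertices

We may assume that $G$ is connected and $n\ge2$. Indeed, we can choose one vertex in each component and identify the chosen vertices. This preserves the edges, the cycles and chordality. The edgeless case is trivial.

Number the vertices $1,\dots,n$ in the preorder of a depth-first search tree $T$. Let $E_k$ be the set of neighbours of $k$ smaller than $k$, and put $d_k=|E_k|$. Then:

> **(T)** For $k\ge2$, the parent of $k$ belongs to $E_k$, and every member of $E_k$ is an ancestor of $k$.

In particular, $d_k\ge1$ for $k\ge2$.

If $G$ is chordal, we instead use a reversed perfect elimination order, so that every $E_k$ is a clique. Chordality can be tested, and such an order found, in linear time [10]. Deleting a simplicial vertex preserves connectivity, so $E_k\ne\varnothing$ for $k\ge2$. Define $T$ by making $\max E_k$ the parent of $k$. The other members of $E_k$ are smaller neighbours of this parent, so (T) follows by induction.

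Let $D^0$ orient every edge from its smaller to its larger end. By (T), a vertex $a$ reaches $b$ in $D^0$ exactly when $a$ is an ancestor of $b$. Here and below, ancestry and reachability are reflexive. The same statement holds in every restriction of $D^0$ to $\{1,\dots,k\}$. After $O(n+m)$ preprocessing, we can test ancestry in constant time and all lists $E_k$ are sorted.

### 5.2 The listing

Write $D_k$ for the restriction of the current orientation to $\{1,\dots,k\}$. Let $I_k\subseteq E_k$ be the set of in-neighbours of $k$ in $D_k$.

If $D_{k-1}$ is acyclic, reachability in it defines a poset $P_k$ on $E_k$. A cycle through $k$ exists in $D_k$ exactly when a vertex of $E_k\setminus I_k$ reaches a vertex of $I_k$ in $D_{k-1}$. Therefore
$$D_k\text{ is acyclic}\iff I_k\text{ is an ideal of }P_k.\tag{4}$$

Call $k$ *extreme* if $I_k$ is $\varnothing$ or $E_k$. These two sets are ideals whatever $P_k$ is.

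Later choices depend only on reachability within
$$W_k=\{a\le k:a\text{ has a neighbour larger than }k\}.$$
We have
$$W_{k-1}=E_k\cup(W_k\setminus\{k\}),\qquad |W_k|\le\sum_{i>k}d_i.\tag{5}$$

A *view* of $D_k$ consists of two things:

- a list of $W_k$ in an order consistent with reachability in $D_k$;
- a constant-time test for reachability in $D_k$ between members of $W_k$.

Once the sublist $E_k$ is extracted, a view of $D_{k-1}$ makes $P_k$ a presented poset. The algorithm follows. Each sweep is suspended while the nested calls run.

```
Visit(k):
    build the view of D_k
    if k < n: Extend(k+1)

Extend(k):
    set up a sweep of P_k from I_k to the opposite extreme
    Visit(k)
    for each toggle X of the sweep:
        reverse the edges xk with x in X, and emit this change
        Visit(k)

Main:
    output D^0
    for p = n, n-1, ..., 2:                    (phase p)
        for each x in E_p, in decreasing order:
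            reverse the edge xp, and emit this change
            Visit(p)
```

**Lemma 9.** The algorithm lists every acyclic orientation exactly once, as a cyclic 2-Gray code. For chordal graphs it produces a 1-Gray code.

*Proof.* Suppose that $D_k$ is acyclic and all vertices larger than $k$ are extreme. We claim that Visit($k$) passes through every acyclic extension of $D_k$ exactly once, starting with the current one, and leaves those vertices extreme.

This is trivial for $k=n$. For $k<n$, the sweep in Extend($k+1$) passes through all valid choices of $I_{k+1}$, by (4), and ends at an extreme. The claim follows by downward induction. Whenever a sweep changes some $I_j$, all vertices larger than $j$ are extreme, so no other edge needs to change.

At the start of phase $p$ we have $D_p=D^0_p$. Inductively, exactly the acyclic extensions of $D^0_p$ have been listed, and all vertices larger than $p$ are extreme. By (T), the poset $P_p$ is a chain in numerical order. The phase passes through its remaining $d_p$ ideals. Afterwards, exactly the acyclic extensions of $D^0_{p-1}$ have been listed, and $p$ is extreme. After phase $2$, every acyclic orientation has therefore appeared once.

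Each step reverses at most two edges. For a chordal graph every $P_k$ is a chain, so all toggles in Lemma 8 are singletons.

Finally, a vertex $k\ge3$ moves from one extreme to the other once for each acyclic orientation of $G[\{1,\dots,k-1\}]$. That number is even, because reversing all edges is an involution without fixed points. So the last orientation differs from $D^0$ only in the edge $\{1,2\}$. ∎

### 5.3 Building the views

Put $L=\lceil3\log_2n\rceil$. Call level $k$ *outer* if $k\le n-L$, and *inner* otherwise. Define
$$u_k=\begin{cases}n^3&\text{if $k$ is outer},\\ 1+|W_k|&\text{if $k$ is inner}.\end{cases}$$

**Lemma 10.** After $O(n+m)$ preprocessing, each view at level $k$ can be built in time $O(u_k)$. The set-up in Extend($k$) takes time $O((d_k+1)(1+|W_k|))$. Phase $p$ needs $O(d_p+|W_p|)$ additional time.

*Proof.* Each level has its own workspace. The set-up in Extend($k$) scans the ordered list $W_{k-1}$ and extracts the sublists $E_k$ and $W_k\setminus\{k\}$. To recognize their members, we temporarily mark $E_k$ and use the precomputed largest neighbour of each vertex. By (5), this takes time $O(d_k+|W_k|)$.

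At an outer level, we build the view from scratch. A topological order and the full reachability matrix of $D_k$ take time $O(n^3)$.

Now let $k$ be inner. For $a\in W_k$, define two bits:
$$\alpha_k(a)=[a\text{ reaches }k\text{ in }D_k],\qquad \beta_k(a)=[k\text{ reaches }a\text{ in }D_k].$$
Both equal $1$ if $a=k$.

*Computing the bits in Extend.* For each $a\in W_k\setminus\{k\}$, maintain the counters
$$|\{x\in I_k:a\text{ reaches }x\text{ in }D_{k-1}\}|,\qquad |\{x\in E_k\setminus I_k:x\text{ reaches }a\text{ in }D_{k-1}\}|.$$
The two bits record whether these counters are positive. All vertices involved lie in $W_{k-1}$, so the preceding view answers the required queries. Initializing the counters during set-up costs $O(d_k|W_k|)$. Updating them after a toggle costs $O(|W_k|)$, since at most two elements change sides.

*Computing the bits in Main.* Here $k=p$ and $D_{p-1}=D^0_{p-1}$, and $I_p$ is a prefix of the chain $E_p$. For $a\ne p$, we have $\alpha_p(a)=1$ exactly when $I_p\ne\varnothing$ and $a$ is an ancestor of $\max I_p$. Similarly, $\beta_p(a)=1$ exactly when $I_p\ne E_p$ and $\min(E_p\setminus I_p)$ is an ancestor of $a$. No counters are needed.

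Main also keeps a copy of $W_p$ in numerical order, which is consistent with $D^0$. It starts from $W_n=\varnothing$. At the end of each phase it merges two sorted lists according to (5), in time $O(d_p+|W_p|)$.

*The ordered list.* In both cases we have $W_k\setminus\{k\}$ in an order consistent with $D_{k-1}$. Form a new list containing first the vertices with $\alpha_k=1$, then $k$ if it belongs to $W_k$, and then the vertices with $\alpha_k=0$. Preserve the order within each group.

A vertex that reaches the first group or $k$ itself reaches $k$. Also, $k$ cannot reach the first group, by acyclicity. So no path goes backwards between groups. A path between two vertices of the same group avoids $k$, and hence respects the old order. The new list is therefore consistent with $D_k$, and it takes time $O(u_k)$ to form.

*Reachability queries.* In phase $p$, let $s=\max(p-1,n-L)$. Reachability in $D_s$ can be tested in constant time. If $s=p-1$, use ancestry. Otherwise $s\ge p$ is an outer level, and its current matrix is available.

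For distinct $a,b\in W_k$, consider the largest vertex on a path from $a$ to $b$. This shows that $a$ reaches $b$ in $D_k$ exactly when one of the following holds:

- $a,b\le s$ and $a$ reaches $b$ in $D_s$;
- there is an $i$ with $s<i\le k$ and $i\ge\max(a,b)$ such that $\alpha_i(a)=\beta_i(b)=1$.

For each vertex $a$, store the bits $\alpha_i(a)$ of the inner levels in one $L$-bit vector, and the bits $\beta_i(a)$ in another. All vectors are initially zero.

Bits with $i<a$ are never written. If $a\in W_k$ and $a\le i\le k$, then $a\in W_i$. Moreover, every level in $(s,k]$ has an active call of Visit. So all the bits needed above are up to date.

To test the second condition, take the bitwise AND of the $\alpha$-vector of $a$ and the $\beta$-vector of $b$, restricted to the positions in $(s,k]$. The vectors occupy $O(1)$ words, so this takes constant time. Deeper calls write only to positions larger than $k$, so the view remains valid throughout Visit($k$). ∎

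### 5.4 Running time

Let
$$\pi_k=\prod_{i>k}(d_i+1).$$
A poset with $d$ elements has at least $d+1$ ideals. By (4), every acyclic $D_k$ therefore has at least $\pi_k$ acyclic extensions to $G$.

**Lemma 11.** $\sum_{k=2}^n u_k/\pi_k\le8$.

*Proof.* Put $j=n-k$. Every factor of $\pi_k$ is at least $2$. Thus $\pi_k\ge2^j$, and $d_i/\pi_k\le2^{1-j}$ for each $i>k$. By (5), the inner levels contribute at most
$$\sum_{j\ge0}(1+2j)2^{-j}=6.$$
The outer levels contribute at most $n^3\sum_{j\ge L}2^{-j}\le2$. ∎

**Proof of Theorem 1.** Lemma 9 gives correctness. We verify the two hypotheses of Lemma 3.

*Initial segments.* Consider the computation up to the output of the $z$th orientation. If that orientation is the last, include the time up to termination.

Completed calls of Visit($k$) cover disjoint sets of at least $\pi_k$ orientations each. At most one further call is active. Moreover, Visit($k$) is first called in phase $k$, when at least $\pi_k$ orientations have already been listed. Hence the number of calls of Visit($k$) is at most
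$$2z/\pi_k.$$

The costs at level $k$ are as follows.

- The views cost $O(zu_k/\pi_k)$, by Lemma 10.
- Extend($k$) is called at most $2z/\pi_{k-1}$ times. Each set-up costs $O((d_k+1)u_k)$. Since $\pi_{k-1}=(d_k+1)\pi_k$, the total is again $O(zu_k/\pi_k)$.
- By Lemma 8(1), each sweep, finished or not, costs $O(1)$ plus $O(1)$ for each call of Visit($k$) made during it.

The merges in Main cost $O(m)$ in total, plus $O(u_p)$ for each completed phase $p$. We charge the latter cost to a visit in that phase. By Lemma 11, the total time is $O(n+m+z)$.

*Arbitrary intervals.* Consider an interval in which $z$ toggles are emitted, so that $z+1$ orientations are current at some moment in it. At each level, at most two calls of Visit and two calls of Extend meet the interval without being contained in it.

At most $(z+1)/\pi_k$ calls of Visit($k$), and at most $(z+1)/\pi_{k-1}$ calls of Extend($k$), are contained in the interval. The preceding calculation bounds their own costs, summed over all levels, by $O(z+1)$.

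Each remaining call spends $O(n^3)$ on its view or set-up. By Lemma 8(2), a partly included sweep costs $O(n^3)$, plus $O(1)$ for each of its visits that meets the interval. All merges in Main together cost $O(n^2)$. The interval therefore has length $O(z+n^4)$.

Lemma 3 now applies with $A=O(n+m)$, $B=O(n^4)$ and $c=O(1)$. This gives linear preprocessing and constant delay.

Each level needs $O(n^3)$ words for its sweep and view, and the queue needs $O(n^4)$ words. These workspaces are written before they are read, so reserving them requires no initialization. ∎

## References

1. B. Bals, S. P. Pissis and M. Tinca. Optimal enumeration of Eulerian trails in directed graphs. arXiv:2603.12894, 2026.
2. V. C. Barbosa and J. L. Szwarcfiter. Generating all the acyclic orientations of an undirected graph. *Information Processing Letters* 72, 1999.
3. Brenner and Fink. Work on listing the ideals and antichains of a poset, 2026. Cited as described in [4, §1.3].
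4. J. Cardinal, P. Herkenrath, T. Mütze and F. Verciani. A simple algorithm for computing Hamilton paths on independent set polytopes. arXiv:2609.07304, 2026.
5. J. Cardinal, H. P. Hoang, A. Merino, O. Mička and T. Mütze. Combinatorial generation via permutation languages. V. Acyclic orientations. *SIAM Journal on Discrete Mathematics* 37, 2023. arXiv:2212.03915.
6. A. Conte, R. Grossi, A. Marino and R. Rizzi. Efficient enumeration of graph orientations with sources. *Discrete Applied Mathematics* 246, 2018.
7. M. Habib, L. Nourine and G. Steiner. Gray codes for the ideals of interval orders. *Journal of Algorithms* 25, 1997.
8. G. Pruesse and F. Ruskey. Gray codes from antimatroids. *Order* 10, 1993.
9. G. Pruesse and F. Ruskey. The prism of the acyclic orientation graph is Hamiltonian. *Electronic Journal of Combinatorics* 2, 1995.
10. D. J. Rose, R. E. Tarjan and G. S. Lueker. Algorithmic aspects of vertex elimination on graphs. *SIAM Journal on Computing* 5, 1976.
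11. C. D. Savage, M. B. Squire and D. B. West. Gray code results for acyclic orientations. *Congressus Numerantium* 96, 1993.
12. M. B. Squire. Generating the acyclic orientations of a graph. *Journal of Algorithms* 26, 1998.
13. T. Uno. Two general methods to reduce delay and change of enumeration algorithms. Technical report, National Institute of Informatics, 2003.
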